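\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{definition*}{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\Fn}{\mathrm{Fn}(\omega_1,\omega)}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Meas}{\textsf{Measuring}}
\newcommand{\bs}{\min\{\mathfrak b,\mathfrak s\}}

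\begin{document}

\title{Strong Measuring and Cardinal Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification:} Primary 03E05, 03E35; Secondary 03E17, 03E57.}

\thanks{\emph{Key words and phrases.} Strong Measuring, cardinal characteristics, MRP, BPFA, Martin's Axiom}

\begin{abstract}
We prove that an uncountable cardinal $\lambda$ is below $\bs$ if and only if any $\lambda$ many closed subsets of countable ordinals can be measured by a club in a proper extension with no new reals. Hence, under \textsf{BPFA} for posets which add no reals, Strong Measuring is equivalent to $\mathfrak b=\mathfrak s=\mathfrak c$. Under \textsf{MRP} it follows from $\mathfrak b=\mathfrak s=\mathfrak e=\mathfrak c$, but not from $\mathfrak b=\mathfrak s=\mathfrak c$. We also answer two questions of Asper\'o and Krueger: $\Meas_{\mathfrak p}$ is consistent, and Measuring does not imply Strong Measuring under Martin's Axiom, even if $\mathfrak c=\omega_2$.
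\end{abstract}

\maketitle

The Proper Forcing Axiom refutes the club guessing principles on $\omega_1$, and J.\ T.\ Moore isolated one statement which accounts for many of these refutations (\cite{EMM}). Let $\delta$ be a limit point of a club $D\subseteq\omega_1$. Then $D\cap\delta$ \emph{measures} a set $c\subseteq\delta$ if some tail of $D\cap\delta$ is included in $c$ or misses $c$. Moore's principle, \emph{Measuring}, says that if a closed set $c_\delta\subseteq\delta$ is given for each countable limit ordinal $\delta$, then there is a club $D$ such that $D\cap\delta$ measures $c_\delta$ at all of its limit points $\delta$. The following versions, with many sets at each level, were studied by Asper\'o and Krueger (\cite{AK}), following Asper\'o and Mota.

\begin{definition*}
Let $\vec{\mathcal C}=\langle\mathcal C_\delta:\delta\in\omega_1\cap\Lim\rangle$, where $\mathcal C_\delta$ consists of closed subsets of $\delta$. The sequence has \emph{width $\lambda$} if $|\mathcal C_\delta|\le\lambda$ for all $\delta$. A club $D$ \emph{measures} $\vec{\mathcal C}$ if $D\cap\delta$ measures all members of $\mathcal C_\delta$ whenever $\delta\in\lim(D)$. $\Meas_\lambda$ says that each sequence of width $\lambda$ is measured by a club. \emph{Strong Measuring} says this of each sequence with $|\mathcal C_\delta|<\mathfrak c$ for all $\delta$.
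\end{definition*}

Both $\Meas_{\mathfrak s}$ and $\Meas_{\mathfrak b}$ are false (\cite[Section 2]{AK}; the first fact is due to Asper\'o and Mota, and the second rests on an argument of Hru\v{s}\'ak). In the positive direction, the main theorem of \cite{AK} derives Strong Measuring from \textsf{BPFA}, and from \textsf{MRP} together with \textsf{MA}($\sigma$-centered). Each hypothesis implies $\mathfrak p=\mathfrak c=\omega_2$, and the proofs use this. So a gap remained between $\mathfrak p$ and $\bs$. Asper\'o and Krueger asked whether $\Meas_{\mathfrak p}$ is false, and whether Martin's Axiom makes Measuring equivalent to Strong Measuring (\cite[Questions 4.4 and 4.5]{AK}). Other recent work on Measuring has been concerned with the size of the continuum (see \cite{AM} and \cite{GS}).

In this article we close the gap. Our main theorem (Theorem \ref{main}) is that $\bs$ is the exact threshold for measuring without adding reals. It follows that under the fragment of \textsf{BPFA} for posets which add no reals, the necessary condition $\mathfrak b=\mathfrak s=\mathfrak c$ is also sufficient for Strong Measuring. We then prove the following.
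\begin{enumerate}
\item In the presence of \textsf{MRP}, \textsf{MA}($\sigma$-centered) can be replaced by its consequence $\mathfrak b=\mathfrak s=\mathfrak e=\mathfrak c$. Granted a supercompact cardinal, $\mathfrak e$ cannot be omitted (Section \ref{smrp}).
\item Strong Measuring with $\mathfrak c=\omega_2$ is consistent with $\cov(\mathcal M)=\cov(\mathcal N)=\omega_1$, and also with $\mathfrak g=\omega_1$. In either model $\Meas_{\mathfrak p}$ holds. This decides, for every classical characteristic $\mathfrak x$, whether $\Meas_{\mathfrak x}$ is consistent (Section \ref{ssmall}).
\item Measuring, Martin's Axiom and $\mathfrak c=\omega_2$ do not imply Strong Measuring (Section \ref{sma}).
\end{enumerate}
No large cardinals are used for (2) or (3).

\section{Background}

We collect the notation and the known results which we use. ``Almost all'' means all but finitely many. A \emph{tail} of a set of ordinals $a$ with no maximum is a set $a\setminus\beta$ with $\beta<\sup(a)$. A set is \emph{homogeneous for $U$} if it is included in $U$ or disjoint from $U$. For a countable model $M$ we write $\delta_M=M\cap\omega_1$. The letter $\chi$ denotes a large regular cardinal.

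For cardinal characteristics see \cite{blass}. Given fewer than $\mathfrak b$ functions in $\omega^\omega$, one function eventually dominates them all. Given fewer than $\mathfrak s$ subsets of $\omega$, there is an infinite set which none of them splits. Given fewer than $\mathfrak e$ functions in $\omega^\omega$, there is a \emph{predictor} for them: an infinite $J\subseteq\omega$ and a map $\pi$ such that each given $f$ satisfies $f(n)=\pi(f\res n)$ for almost all $n\in J$. A family of infinite subsets of $\omega$ is \emph{groupwise dense} if it is downward closed under $\subseteq^*$ and, for each partition of $\omega$ into finite intervals, contains a union of infinitely many of the intervals. The least number of such families with empty intersection is $\mathfrak g$. We have $\mathfrak p\le\min\{\mathfrak b,\mathfrak s,\mathfrak e\}$ and $\mathfrak p\le\mathfrak h\le\mathfrak g$, and also $\mathfrak e\le\cov(\mathcal M)$ (\cite{kada}). \textsf{MA}($\sigma$-centered) is equivalent to $\mathfrak p=\mathfrak c$.

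Next we recall \textsf{MRP} from \cite{moore}. Let $X$ be uncountable and $[X]^\omega\in H(\theta)$. The sets $[x,N]=\{Y\in[X]^\omega:x\subseteq Y\subseteq N\}$, for $N\in[X]^\omega$ and finite $x\subseteq N$, generate a topology on $[X]^\omega$. An \emph{open stationary set mapping} $\Sigma$ assigns to each of club many countable $M\prec H(\theta)$ an open set $\Sigma(M)$ which meets $C\cap M$ for every club $C\subseteq[X]^\omega$ in $M$. A continuous $\in$-chain of models $M_\xi\in\dom(\Sigma)$ is \emph{reflecting} if for each limit index $\nu$ we have $M_\xi\cap X\in\Sigma(M_\nu)$ for all large $\xi<\nu$. \textsf{MRP} provides a reflecting chain of length $\omega_1$ for every $\Sigma$. The poset $\p_\Sigma$ of reflecting chains of countable successor length is proper and adds no reals (\cite[Section 3]{moore}).

Let $\textsf{BPFA}_0$ be the restriction of \textsf{BPFA} to proper posets which add no reals. By \cite{bagaria}, it implies every $\Sigma_1$ statement with parameters in $H(\omega_2)$ which is forced by such a poset. It also implies $\mathfrak c=\omega_2$, because the proof in \cite[Sections 4 and 5]{moore} applies \textsf{BPFA} only to posets $\p_\Sigma$.

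An extension of $V$ has the \emph{Laver property} if for every sequence $\langle Z_m:m<\omega\rangle\in V$ of finite sets and every $f\in\prod_mZ_m$ there is $\langle S_m:m<\omega\rangle\in V$ with $f(m)\in S_m\subseteq Z_m$ and $|S_m|\le2^m$. Such an extension has no Cohen or random reals over $V$. Mathias forcing has the Laver property, adds a dominating real and an unsplit real, and factors as a $\sigma$-closed poset followed by a c.c.c.\ poset. Countable support iterations of proper posets preserve the Laver property, have proper quotients, and add no reals at limit stages of uncountable cofinality. See \cite{BJ} and \cite{PIF} for these facts.

Finally, a \emph{pair} $(M,h)$ consists of a countable $M\prec H(\chi)$ and an elementary embedding $h:M\to H(\chi)$, possibly the identity. It \emph{fixes} $w$ if $w\in M$ and $h(w)=w$. Every pair fixes all members of $M\cap H(\omega_1)$. If the pair fixes a poset $\q$, then $u\in\q$ is \emph{$(M,h)$-generic} if it is $(M,\q)$-generic and forces that $r\in\dot G\Leftrightarrow h(r)\in\dot G$ for all $r\in\q\cap M$. If $G$ contains such a condition, then $h_G(\tau^G)=h(\tau)^G$ defines a pair $(M[G],h_G)$ in $V[G]$. Indeed, a true statement about $\tau^G$ is forced by some $r\in G\cap M$, and $h(r)\in G$ forces the same about $h(\tau)$. It follows that this kind of genericity composes in two-step iterations.

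We say that $\q$ has the \emph{isomorphism property} if there is a parameter $w$ such that, for all large $\chi$ and all pairs $(M,h)$ fixing $\q$ and $w$, each member of $\q\cap M$ has an $(M,h)$-generic extension. A c.c.c.\ poset included in $H(\omega_1)$ has this property, since all of its conditions are $(M,h)$-generic. The property strengthens Shelah's $\omega_2$-p.i.c. So by \cite[Chapter VIII, Section 2]{PIF}, if \textsf{CH} holds and each iterand of a countable support iteration of length $\omega_2$ has the isomorphism property or is proper of size $\omega_1$, then the iteration is $\omega_2$-c.c.\ and \textsf{CH} holds at all intermediate stages.

\section{Measuring Without Adding Reals}\label{smain}

A set is measured exactly when its complement is, so we work with open sets. Throughout this section $\cU$ is a family of open subsets of $\omega_1$.

A non-empty countable set $a\subseteq\omega_1$ with no maximum is \emph{convergent} if for each $U\in\cU$ some tail of $a$ is homogeneous for $U$. Its \emph{type} $t(a)$ is the set of those $U\in\cU$ which include a tail of $a$. Since the sets are open,
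\[
\sup(a)\in U\in\cU\quad\text{implies}\quad U\in t(a).
\]
We want to add a club $D$ such that $D\cap\delta$ is convergent for all $\delta\in\lim(D)$.

\begin{definition}
The family $\cU$ is \emph{diagonalizable} if the following hold.
\begin{enumerate}
\item[(S)] Every subset of $\omega_1$ of order type $\omega$ has a convergent subset.
\item[(B)] Any convergent sets $a_n$, $n<\omega$, have tails $a_n'$ such that, for each $U\in\cU$, almost all $a_n'$ are homogeneous for $U$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{diag}
If $|\cU|<\bs$, then $\cU$ is diagonalizable.
\end{lemma}

\begin{proof}
For (S), enumerate the given set increasingly as $\langle\xi_n:n<\omega\rangle$, and take an infinite set of indices which is not split by any of the sets $\{n:\xi_n\in U\}$. For (B), let $\langle\beta_{n,k}:k<\omega\rangle$ increase to $\sup(a_n)$, and let $f_U(n)$ be the least $k$ such that $a_n\setminus\beta_{n,k}$ is homogeneous for $U$. Put $a_n'=a_n\setminus\beta_{n,g(n)}$, where $g$ eventually dominates every $f_U$.
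\end{proof}

From now until Theorem \ref{main}, assume that $\cU$ is diagonalizable. Let $\theta=(2^{\omega_1})^+$, and let $\cE$ be the club of countable $M\prec H(\theta)$ with $\cU\in M$. A family $\cW$ of convergent sets is \emph{rich} if for every club $E\subseteq\omega_1$ there is $a\in\cW$ such that $a\cap E$ is cofinal in $\sup(a)$. By (S), the convergent subsets of any given club form a rich family.

The next proposition replaces the use of \textsf{MA}($\sigma$-centered) in \cite{AK}. Passing from an ordinal to a set which converges to it can only increase the type. We do this infinitely often for each rich family, and take the union of the types obtained.

\begin{proposition}\label{key}
For every $M\in\cE$ there is a convergent set $a_M$, cofinal in $\delta_M$, with the following property. For each rich $\cW\in M$ there is $a\in\cW\cap M$ such that $\sup(a)\in a_M$ and $a_M$ includes a tail of $a$.
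\end{proposition}

\begin{proof}
Let $\delta=\delta_M$. Fix clubs $E_0\supseteq E_1\supseteq\cdots$ of $\omega_1$ in $M$ such that every club in $M$ includes one of them. Call $b\subseteq\delta$ \emph{$M$-stationary} if it meets every $E_n$. Such a set meets every club in $M$ cofinally in $\delta$.

\smallskip
\noindent\emph{Claim.} Let $b\subseteq\delta$ be convergent and $M$-stationary, and let $\cW\in M$ be rich. Then there are convergent sets $b'$ and $b''$, cofinal in $\delta$, such that $t(b)\subseteq t(b')\subseteq t(b'')$, $b''$ is $M$-stationary, and each member of $b'$ is the supremum of some $a\in\cW\cap M$ which has a tail included in $b''$.

\smallskip
Let $S_n$ be the set of all $\sup(a)$ such that $a\in\cW$ and $a\cap E_n$ is cofinal in $\sup(a)$. This set is unbounded in $\omega_1$ and belongs to $M$. Choose $y_n\in b\cap\lim(S_n)$ increasing to $\delta$, and put $y_{-1}=0$. By (S) there is a convergent $s_n\subseteq S_n\cap(y_{n-1},y_n)$ cofinal in $y_n$. Apply (B) to these sets, and pick $\alpha_n$ in the resulting tail of $s_n$. If $U\in t(b)$, then for almost all $n$ we have $y_n\in U$, hence $U\in t(s_n)$, hence $\alpha_n\in U$.

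By elementarity there is $a_n\in\cW\cap M$ witnessing $\alpha_n\in S_n$. Apply (B) again to obtain tails $a_n'$ of $a_n$, which we take to lie above $y_{n-1}$. By (S), used twice, there is an infinite $J$ such that both $b'=\{\alpha_n:n\in J\}$ and $\{\min(a_n'):n\in J\}$ are convergent. Then $b''=\bigcup_{n\in J}a_n'$ is convergent as well, and it is $M$-stationary because $a_n'$ meets $E_n$. We saw that $t(b)\subseteq t(b')$. If $U\in t(b')$, then $U$, being open, meets $a_n'$ for almost all $n\in J$. So $U\in t(b'')$. This proves the claim.

\smallskip
List the rich families in $M$ as $\langle\cW_m:m<\omega\rangle$, each occurring infinitely often. By (S) there is a convergent $M$-stationary set $b_0$. Given $b_m$, apply the claim to $b_m$ and $\cW_m$ to obtain $b_m'$ and $b_{m+1}=b_m''$. Then
\[
t(b_0)\subseteq t(b_0')\subseteq t(b_1)\subseteq t(b_1')\subseteq\cdots.
\]
Let $t$ be the union of this chain. By (B) there are $\beta_m$ increasing to $\delta$ such that for each $U\in\cU$, for almost all $m$, each of $b_m'\setminus\beta_m$ and $b_{m+1}\setminus\beta_m$ is homogeneous for $U$. Choose a tail $d_m$ of a member of $\cW_m\cap M$ such that $d_m\subseteq b_{m+1}\setminus\beta_m$ and $\sup(d_m)\in b_m'$. Let $a_M$ be the union of the sets $d_m\cup\{\sup(d_m)\}$.

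Each of these sets is bounded in $\delta$. If $U\in t$, then almost all of them are included in $U$. If $U\in\cU\setminus t$, then almost all of them miss $U$. So $a_M$ is convergent, and it is as required.
\end{proof}

The requirement on $a_M$ mentions only $\delta_M$ and the collection
\[
\{\cW\cap M:\cW\in M\text{ is rich}\}.
\]
We fix a choice of the sets $a_M$ which depends only on these data. Note that $a_M$ meets every club $E\in M$, as one sees by considering the family of convergent subsets of $E$. It therefore meets $E$ cofinally in $\delta_M$.

For $X\subseteq\cE$ and countable $y\subseteq\omega_1$, let $X[y]=\{M\in X:y\subseteq a_M\}$.

\begin{lemma}\label{coherent}
Let $X\subseteq\cE$ be stationary. Then for club many $M\in\cE$ there is $\beta<\delta_M$ such that $X[(a_M\setminus\beta)\cup\{\delta_M\}]$ is stationary.
\end{lemma}

\begin{proof}
Suppose that the set $Y$ of counterexamples is stationary. Then $\cW=\{a_M:M\in Y\}$ is rich. For each $a\in\cW$ fix a club $C_a\subseteq\cE$ which misses $X[(a\setminus\beta)\cup\{\sup(a)\}]$ for all $\beta<\sup(a)$. By normality there is $N\in X$ such that $\cW\in N$, and $N\in C_a$ for all $a\in\cW\cap N$. Proposition \ref{key} gives $a\in\cW\cap N$ and $\beta<\sup(a)$ with $(a\setminus\beta)\cup\{\sup(a)\}\subseteq a_N$. This contradicts $N\in C_a$.
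\end{proof}

Our poset uses promises, in the manner of Shelah (\cite[Chapter V]{PIF}) and of Abraham and Todor\v{c}evi\'c (\cite{AT}), whose argument is adapted in Lemma \ref{step}. Related posets which add clubs for $P$-ideals appear in \cite{EN} and \cite{hirschorn}.

\begin{definition}
A condition in $\p(\cU)$ is a triple $p=(x_p,\beta_p,\cX_p)$ such that:
\begin{enumerate}
\item $\beta_p<\omega_1$, and $x_p\subseteq\beta_p$ is closed in $\omega_1$;
\item $x_p\cap\alpha$ is convergent for every limit point $\alpha$ of $x_p$;
\item $\cX_p$ is a countable family of stationary subsets of $\cE$.
\end{enumerate}
Let $q\le p$ if $\beta_q\ge\beta_p$, $x_q\cap\beta_p=x_p$, and $X[x_q\setminus x_p]\in\cX_q$ for all $X\in\cX_p$.
\end{definition}

The relation is transitive because $X[y][y']=X[y\cup y']$. Let $w$ be the parameter consisting of $\cU$ and the map $M\mapsto a_M$.

\begin{lemma}\label{step}
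Let $N\prec H(\chi)$ be countable with $w\in N$, and let $M=N\cap H(\theta)$. Let $p\in\p(\cU)\cap N$, let $\cD\in N$ be dense, and let $\beta<\delta_M$. Then there is $q\le p$ in $\cD\cap N$ with $x_q\setminus x_p\subseteq a_M\setminus\beta$.
\end{lemma}

\begin{proof}
By increasing $\beta_p$ we may assume $\beta_p\ge\beta$. Let
\[
W=\{x_q\setminus x_p:q\in\cD,\ q\le p\},
\]
and let $X$ be the set of $K\in\cE$ such that $a_K$ includes no member of $W\cap K$. Both sets are in $N$. If the conclusion fails, then $M\in X$ by elementarity, and so $X$ is stationary. Choose $q\in\cD$ below $(x_p,\beta_p,\cX_p\cup\{X\})$, and let $y=x_q\setminus x_p$. Then $y\in W$. Since $X[y]$ is stationary, it has a member $K$ with $y\in K$. This contradicts $K\in X$.
\end{proof}

\begin{proposition}\label{forcing}
The poset $\p(\cU)$ has the isomorphism property, so it is proper. It adds no reals, and it adds a club $D$ such that $D\cap\delta$ is convergent for all $\delta\in\lim(D)$.
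\end{proposition}

\begin{proof}
Let $(N,h)$ be a pair fixing $w$, and let $p_0\in\p(\cU)\cap N$. Put $M=N\cap H(\theta)$, $M'=h[N]\cap H(\theta)$ and $\delta=\delta_M=\delta_{M'}$. The map $h$ takes the rich families in $M$ onto those in $M'$, and $h(\cW)\cap M'=\cW\cap M$. So $a_M=a_{M'}$. Call this set $a$.

We define a decreasing sequence of conditions $p_n\in N$ and an increasing sequence of ordinals $\varepsilon_n<\delta$. By bookkeeping, each $(i,X)$ with $X\in\cX_{p_i}$ is considered at some step $n\ge i$. At that step let $X'=X[x_{p_n}\setminus x_{p_i}]$. This is a stationary set in $N$, and $h(X')$ is a stationary set in $h[N]$. By Lemma \ref{coherent} and the elementarity of these two models, we can choose $\varepsilon_n$ such that
\[
X'[(a\setminus\varepsilon_n)\cup\{\delta\}]\quad\text{and}\quad h(X')[(a\setminus\varepsilon_n)\cup\{\delta\}]
\]
are stationary. By Lemma \ref{step}, choose $p_{n+1}\le p_n$ in $N$ and in the $n$th dense set of $N$, with $x_{p_{n+1}}\setminus x_{p_n}\subseteq a\setminus\varepsilon_n$.

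Let $x=\bigcup_nx_{p_n}\cup\{\delta\}$. By density the $\beta_{p_n}$ tend to $\delta$, so $x$ is closed. If $\delta$ is a limit point of $x$, then $x\cap\delta$ has a tail inside $a$ and is convergent. For $X\in\cX_{p_i}$, the sets $X[x\setminus x_{p_i}]$ and $h(X)[x\setminus x_{p_i}]$ include the two sets displayed at the step where $(i,X)$ was considered, so they are stationary. Let $\cX$ consist of all these sets. Then $q=(x,\delta+1,\cX)$ is a condition below every $p_n$, and below every $h(p_n)=(x_{p_n},\beta_{p_n},h[\cX_{p_n}])$.

For each condition $r\in N$, some $p_n$ extends $r$ or is incompatible with $r$, and $h(p_n)$ has the same relation to $h(r)$. So $q$ is $(N,h)$-generic. As $q$ decides every name in $N$ for an integer, no reals are added. Since $\delta\in x_q$, the set $D=\bigcup_{p\in G}x_p$ is unbounded. Each $x_p$ with $p\in G$ is an initial segment of $D$, so $D$ is as required.
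\end{proof}

\begin{thm}\label{main}
The following are equivalent for an uncountable cardinal $\lambda$.
\begin{enumerate}
\item $\lambda<\bs$.
\item For every sequence $\vec{\mathcal C}$ of width $\lambda$, some proper poset which adds no reals adds a club measuring $\vec{\mathcal C}$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). The family $\cU=\{\delta\setminus c:\delta\in\omega_1\cap\Lim,\ c\in\mathcal C_\delta\}$ has size at most $\lambda$, so Lemma \ref{diag} and Proposition \ref{forcing} give (2).

If (1) fails, then there is a splitting family or an unbounded family of size at most $\lambda$. From such a family, the proofs of \cite[Propositions 2.5, 2.8 and 2.9]{AK} define a sequence of width $\lambda$ which no club measures. They use only that the family is splitting, or unbounded, and this remains true in every extension with the same reals.
\end{proof}

\begin{corollary}\label{bpfa}
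Assume $\textsf{BPFA}_0$. Then Strong Measuring holds if and only if $\mathfrak b=\mathfrak s=\mathfrak c$.
\end{corollary}

\begin{proof}
As $\mathfrak c=\omega_2$, Strong Measuring is $\Meas_{\omega_1}$. A sequence of width $\omega_1$ belongs to $H(\omega_2)$, and that some club measures it is a $\Sigma_1$ statement. Apply Theorem \ref{main} with $\lambda=\omega_1$.
\end{proof}

\section{Strong Measuring and \textsf{MRP}}\label{smrp}

We now ask whether \textsf{MRP} can replace $\textsf{BPFA}_0$ in Corollary \ref{bpfa}. It can if $\mathfrak e$ is large as well. The set mapping in \cite{AK} takes subsets of $\omega_1$ as values, and we gain room by using $[H(\omega_2)]^\omega$. The way in which a predictor limits the number of possibilities is familiar from \cite{BS}.

\begin{thm}\label{mrp}
Assume \textsf{MRP} and $\min\{\mathfrak b,\mathfrak s,\mathfrak e\}>\omega_1$. Then Strong Measuring holds.
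\end{thm}

\begin{proof}
\textsf{MRP} implies $\mathfrak c=\omega_2$ (\cite{moore}). So it suffices, given a family $\cU$ of $\omega_1$ many open sets, to find a club $D$ with $D\cap\delta$ convergent for all $\delta\in\lim(D)$. Let $X=H(\omega_2)$. A countable $N\prec X$ \emph{decides} $U$ if $E\cap(\delta_N+1)$ is homogeneous for $U$ for some club $E\subseteq\omega_1$ in $N$. This holds whenever $\delta_N\in U$, as $U$ is open.

Fix a large regular $\theta$ and a countable $M\prec H(\theta)$ with $X\in M$. We define $\Sigma(M)$. Let $C_0\supseteq C_1\supseteq\cdots$ be clubs of $[X]^\omega$ in $M$, consisting of elementary substructures of $X$, such that every club of $[X]^\omega$ in $M$ includes one of them. Put $C_n^0=C_n$. Given $C_n^d$, choose in $M$ a club $E\subseteq\{\delta_N:N\in C_n^d\}$, and let $C_n^{d+1}=\{N\in C_n^d:E\in N\}$. If $N\in C_n^{d+1}\cap M$ does not decide $U$, then $U\cap E\cap\delta_N$ is cofinal in $\delta_N$. Its members have the form $\delta_{N'}$ with $N'\in C_n^d\cap M$.

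There are countably many triples $\tau=(n,d,N)$ with $N\in C_n^{d+1}\cap M$. Using $\mathfrak b>\omega_1$ twice, choose first ordinals $\beta_\tau<\delta_N$, and then finite sets
\[
F_\tau\subseteq\{N'\in C_n^d\cap M:\beta_\tau<\delta_{N'}<\delta_N\},
\]
such that each $U\in\cU$ satisfies the following for almost all $\tau$:
\begin{enumerate}
\item[(i)] if $\delta_N\in U$, then $(\beta_\tau,\delta_N]\subseteq U$;
\item[(ii)] if $N$ does not decide $U$, then $\delta_{N'}\in U$ for some $N'\in F_\tau$.
\end{enumerate}
Call $U$ \emph{regular at $n$} if (i) and (ii) hold for all triples with first coordinate $n$. Each $U$ is regular at almost all $n$.

For $n,d<\omega$ we define a finite set $T(n,d)\subseteq C_n\cap M$ as the union of levels $d,\dots,0$. Level $d$ consists of one member of $C_n^d\cap M$. Level $j$ is the union of the sets $F_{(n,j,N)}$ for $N$ on level $j+1$. Any $d$ or fewer sets which are regular at $n$ are all decided by one member of $T(n,d)$. To see this, start on level $d$. As long as the current model $N$ fails to decide one of the sets, use (ii) to move down a level. By (i), each move increases the number of the given sets which contain $\delta_N$. So we stop after at most $d$ moves.

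Recursively let $d_n=\prod_{i<n}2^{|T_i|}$ and $T_n=T(n,d_n)$. Put
\[
f_U(n)=\{N\in T_n:N\text{ decides }U\}.
\]
Since $\mathfrak e>\omega_1$, there is a predictor $(J,\pi)$ for the functions $f_U$. Fix $n\in J$, and consider those $U$ which are regular at $n$ and satisfy $f_U(n)=\pi(f_U\res n)$. They give at most $d_n$ values $f_U(n)$. Pick one such $U$ for each value, and let $N_n\in T_n$ decide the sets picked. Then $N_n$ belongs to all of these values. It follows that each $U\in\cU$ is decided by $N_n$ for almost all $n\in J$.

The clubs in $N_n$ generate a filter with a countable base. So by $\mathfrak b>\omega_1$ there are clubs $E_n\in N_n$ such that, for each $U$, almost all of the sets $z_n=E_n\cap(\delta_{N_n}+1)$ are homogeneous for $U$. By $\mathfrak s>\omega_1$ we can shrink $J$ so that $z_M=\bigcup_{n\in J}z_n$, a cofinal subset of $\delta_M$, is convergent. Let
\[
\Sigma(M)=\bigcup_{n\in J}[\{E_n\},N_n].
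\]
This set is open and contains $N_n\in C_n\cap M$ for all $n\in J$. So $\Sigma$ is an open stationary set mapping.

Let $\langle M_\xi:\xi<\omega_1\rangle$ be reflecting, and let $D=\{\delta_{M_\xi}:\xi<\omega_1\}$. If $M_\xi\cap X\in\Sigma(M_\nu)$, then $\delta_{M_\xi}\in z_{M_\nu}$, because $\delta_{M_\xi}$ lies in every club which belongs to $M_\xi$. So for limit $\nu$ a tail of $D\cap\delta_{M_\nu}$ is included in $z_{M_\nu}$, and $D$ is as required.
\end{proof}

The rest of this section shows that the assumption on $\mathfrak e$ cannot be dropped. Let $V$ satisfy \textsf{CH}. Let $\cH$ be the set of all $H\subseteq[\omega_1]^{<\omega}$ in $V$ which have only finitely many members of each size. For a proper extension of $V$, consider the statement
\begin{enumerate}
\item[(H)] for every club $E\subseteq\omega_1$, some $H\in\cH$ has infinitely many members which are included in $E$.
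\end{enumerate}
Clearly (H) holds in $V$. Say that $H^*\in\cH$ \emph{bounds} a set $N$ if $H\setminus H^*$ is finite for all $H\in\cH\cap N$. In a proper extension every countable $N$ is bounded by some $H^*$. For we can cover $\cH\cap N$ by a set $\{H_n:n<\omega\}\subseteq\cH$ in $V$, and take $H^*=\bigcup_n\{e\in H_n:|e|\ge n\}$.

\begin{lemma}\label{laver}
If a proper extension of $V$ has the Laver property and satisfies (H), then $\Meas_{\omega_1}$ fails in it.
\end{lemma}

\begin{proof}
Let $\mathcal C_\delta$ consist of the closed subsets of $\delta$ which lie in $V$. This sequence has width $\omega_1$. Let $D$ be a club. For each $\beta<\omega_1$ let $H_\beta$ witness (H) for $D\setminus\beta$. Choose a limit $\delta<\omega_1$ such that $\bigcup H_\beta\subseteq\delta$ for all $\beta<\delta$, and let $H$ bound $\{H_\beta:\beta<\delta\}$. We may assume that the members of $H$ are subsets of $\delta$ of size at least $2$. Then $\delta\in\lim(D)$, and every tail of $D\cap\delta$ includes a member of $H$.

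The sets $H^m=\{e\in H:4^m<|e|\le4^{m+1}\}$ are finite. Choose $y_n\in D$ increasing to $\delta$, with $y_n>\max(e)$ for all $e\in H^0\cup\dots\cup H^n$. For $e\in H^m$, the set
\[
f_m(e)=\{\min(e\setminus y_n):y_n\le\max(e)\}
\]
has at most $m$ elements. Apply the Laver property to $m\mapsto f_m$. This gives a function in $V$ which assigns to each $e\in H^m$ a superset of $f_m(e)$ of size at most $m2^m<|e|$. So there is a function $e\mapsto\xi_e$ in $V$ with $\xi_e\in e\setminus f_m(e)$.

The interval $J_e=\{\xi\le\xi_e:\min(e\setminus\xi)=\xi_e\}$ is open, contains $\xi_e$, and contains no $y_n$. Hence $c=\delta\setminus\bigcup_{e\in H}J_e$ belongs to $\mathcal C_\delta$, contains every $y_n$, and includes no member of $H$. So $D\cap\delta$ does not measure $c$.
\end{proof}

\begin{lemma}\label{edge}
Work in a proper extension of $V$ which satisfies (H). Let $\q$ be proper, and let $\dot E$ name a club. For large regular $\lambda$, let $N\prec H(\lambda)$ be countable with $\cH,\q,\dot E\in N$, and let $H^*$ bound $N$. Then for all $u\in\q\cap N$ and $k<\omega$ there are $v\le u$ in $N$ and $e\in H^*$ such that $|e|\ge k$ and $v\Vdash e\subseteq\dot E$.
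\end{lemma}

\begin{proof}
Take a continuous $\in$-chain $\langle K_i:i<\omega_1\rangle$ of countable elementary substructures containing $\q$, $u$ and $\dot E$. Given finitely many of them, repeated use of properness yields an extension of $u$ which is generic for each. So every finite subset of the club $\{\delta_{K_i}:i<\omega_1\}$ is forced into $\dot E$ by some extension of $u$. By (H), some $H\in\cH$ has infinitely many members with this property. By elementarity we may take $H\in N$. Choose such a member $e\in H\cap H^*$ with $|e|\ge k$. Then $e\in N$, so a suitable $v$ exists in $N$.
\end{proof}

\begin{thm}\label{mrpfail}
If a supercompact cardinal is consistent, then so is \textsf{MRP} together with $\mathfrak b=\mathfrak s=\mathfrak c=\omega_2$ and the failure of Strong Measuring.
\end{thm}

\begin{proof}
Let $\kappa$ be supercompact in $V$. Form a countable support iteration of length $\kappa$, guided by a Laver function. When that function names an open stationary set mapping $\Sigma$, force with $\p_\Sigma$. At all other stages use Mathias forcing. The usual consistency proof for \textsf{PFA} shows that the extension satisfies \textsf{MRP} and $\mathfrak c=\kappa=\omega_2$ (compare \cite[Section 3]{AK}). The $\kappa$-c.c.\ and the Mathias reals give $\mathfrak b=\mathfrak s=\omega_2$, and the extension has the Laver property. By Lemma \ref{laver}, it remains to verify (H) by induction along the iteration.

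A c.c.c.\ poset preserves (H), since every new club includes an old one. For a $\sigma$-closed poset, apply Lemma \ref{edge} $\omega$ many times and take a lower bound. So Mathias forcing preserves (H).

Consider $\p_\Sigma$, with associated $X$ and $\theta$, a condition $u_0$, and a name $\dot E$ for a club. Fix a large $\lambda$, and a countable $M\prec H(\chi)$ containing $H(\lambda)$, $\cH$ and these objects. Let $M'=M\cap H(\theta)$, and let $H^*$ bound $M$. We follow Moore's proof of properness. Suppose that $u_n\in M$ is given. Since $\Sigma$ is open stationary, there is a countable $N\prec H(\lambda)$ in $M$, containing $\Sigma$, $\cH$, $\dot E$, $u_n$ and the $n$th element of $M'$, such that $[x,N\cap X]\subseteq\Sigma(M')$ for some finite $x\subseteq N\cap X$. Inside $N$, extend $u_n$ by one model which includes $x$ and contains the $n$th element of $M'$. Then use Lemma \ref{edge} to extend further to $u_{n+1}\in N$, forcing a member of $H^*$ of size at least $n$ into $\dot E$. Every model $K$ added in this step satisfies $K\cap X\in[x,N\cap X]$. So $\bigcup_nu_n$, followed by $M'$, is a condition. It forces that $H^*$ witnesses (H) for $\dot E$.

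Finally, let $\gamma\le\kappa$ be a limit, let $p\in\p_\gamma$, and let $\dot E$ name a club. In $V$, take a countable $M\prec H(\chi)$ containing these objects and the iteration, and let $H^*$ bound $M$. Let $0=\gamma_0<\gamma_1<\cdots$ be cofinal in $M\cap\gamma$, and put $\dot p_{-1}=p$. Suppose that $q_n$ is $(M,\p_{\gamma_n})$-generic and forces $\dot p_{n-1}\in\p_\gamma\cap M$ and $\dot p_{n-1}\res\gamma_n\in\dot G_{\gamma_n}$. In $V[G_{\gamma_n}]$, apply Lemma \ref{edge} to $\p_\gamma/G_{\gamma_n}$ and $M[G_{\gamma_n}]$. We obtain $p_n\le p_{n-1}$ in $M$, with $p_n\res\gamma_n\in G_{\gamma_n}$, which forces a member of $H^*$ of size at least $n$ into $\dot E$. The Properness Extension Lemma (\cite[Section 2]{abraham}) gives an $(M,\p_{\gamma_{n+1}})$-generic $q_{n+1}$ with $q_{n+1}\res\gamma_n=q_n$ which forces $\dot p_n\res\gamma_{n+1}\in\dot G_{\gamma_{n+1}}$. As in the proof of that lemma, $\bigcup_nq_n$ forces all $\dot p_n$ into the generic filter. So it forces that $H^*$ witnesses (H) for $\dot E$.
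\end{proof}

\section{A Mixed Support Iteration}\label{smixed}

Two of the remaining models need an iteration of proper posets which behaves at limit stages like a finite support iteration. We obtain one by inserting Cohen coordinates with finite support. A similar mixture of supports occurs in the $\mathrm{CS}^*$-iterations of \cite{FSS}.

Let $\Fn$ be the poset of finite partial functions from $\omega_1$ to $\omega$. A \emph{mixed iteration} is a sequence $\langle\p_\alpha,\dot\q_\beta:\alpha\le\omega_2,\beta<\omega_2\rangle$ of the following kind. For odd $\beta$, $\q_\beta=\Fn$. For even $\beta$, including limits, $\dot\q_\beta$ is forced to have the isomorphism property, with a parameter $\dot w_\beta$ which we regard as part of the iteration. A condition $p\in\p_\alpha$ is a function on a countable subset of $\alpha$ which contains only finitely many odd ordinals. For odd $\beta$, $p(\beta)$ is an element of $\Fn$. For even $\beta$, it is a $\p_\beta$-name for an element of $\dot\q_\beta$. Let $r\le p$ if $\dom(p)\subseteq\dom(r)$ and $r\res\beta\Vdash r(\beta)\le p(\beta)$ for all $\beta\in\dom(p)$.

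Write $r\le^*p$ if these inequalities are forced by the trivial conditions. By changing names, every $r\le p$ is equivalent to some $r'\le^*p$. We also use the fact that
\begin{enumerate}
\item[$(*)$] $p$ is in the generic filter if and only if, for each $\beta\in\dom(p)$, the value of $p(\beta)$ is in the generic filter added at stage $\beta$.
\end{enumerate}
Indeed, if $s$ forces the second statement, then each extension of $s$ can be combined with $p$ coordinate by coordinate.

A pair $(M,h)$ is \emph{appropriate for $\gamma<\omega_2$} if it fixes the iteration, $\gamma$, and all members of $M\cap\gamma$.

\begin{lemma}\label{extension}
Let $(M,h)$ be appropriate for $\gamma$, let $\alpha\in M\cap\gamma$, and let $q\in\p_\alpha$ be $(M,h)$-generic. Suppose $q$ forces that $\dot p\in\p_\gamma\cap M$, that $\dot p\res\alpha\in\dot G_\alpha$, and that $\dom(\dot p)\setminus\alpha$ has no odd members. Then there is an $(M,h)$-generic $q'\in\p_\gamma$ such that $q'\res\alpha=q$, $\dom(q')\setminus\alpha$ has no odd members, and $q'\Vdash\dot p\in\dot G_\gamma$.

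If $\gamma$ is a limit, then in addition there are $\gamma_0<\gamma_1<\cdots$ cofinal in $M\cap\gamma$ with the following property. For every generic $G$ containing $q'$ there are sets $R_n\subseteq\p_\gamma$, with $R_n\in M[G_{\gamma_n}]$, such that:
\begin{enumerate}
\item[(a)] every member of $G$ has an extension in each $R_n$;
\item[(b)] if $s\in G$, then for almost all $n$ and all $r\in R_n\cap M$ there is $s'\le s$ such that $s'\res\gamma_n\in G_{\gamma_n}$ and $s'\Vdash r\in\dot G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\gamma$. If $\gamma=\beta+1$, first extend $q$ to stage $\beta$. If $\beta$ is odd, nothing more is needed, since the empty condition of $\Fn$ is $(M[G_\beta],h_{G_\beta})$-generic. If $\beta$ is even, let $q'(\beta)$ name an $(M[G_\beta],h_{G_\beta})$-generic condition, below $p(\beta)$ if that is defined.

Let $\gamma$ be a limit. Choose odd ordinals $\gamma_n\in M$ above $\alpha$, increasing and cofinal in $M\cap\gamma$. Enumerate $\p_\gamma\cap M$ as $\langle r_k:k<\omega\rangle$, and let $\delta=\delta_M$. We construct $(M,h)$-generic conditions $q_n\in\p_{\gamma_n}$ and $\p_{\gamma_n}$-names $\dot p_n$ which satisfy the hypothesis of the lemma at $\gamma_n$. Let $\dot p_0=\dot p$, and obtain $q_0$ from the induction hypothesis. Given $q_n$ and $\dot p_n$, define in $V[G_{\gamma_n}]$
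\[
R_n=\{r\in\p_\gamma:r\le^*p_n\text{ and }r\res\gamma_n\in G_{\gamma_n}\}.
\]
In $V[G_{\gamma_n+1}]$, let $k$ be the value at $\delta$ of the function added at stage $\gamma_n$. If $r_k\in R_n$, let $p_{n+1}$ be $r_k$ with all odd ordinals $\ge\gamma_n$ removed from its domain. Otherwise let $p_{n+1}=p_n$. In both cases $p_{n+1}\in M$ and $p_{n+1}\le p_n$. Apply the induction hypothesis to $q_n$, viewed in $\p_{\gamma_n+1}$, and to $\dot p_{n+1}\res\gamma_{n+1}$. This gives $q_{n+1}$.

Let $q'=\bigcup_nq_n$. It forces $\dot p_n\res\gamma_m\in\dot G_{\gamma_m}$ for all $n$ and $m$. The domain of a condition in $M$ is included in $M$, so by $(*)$ it forces every $\dot p_n$ into $\dot G$. For $r\in\p_\gamma\cap M$ we have $\dom(h(r))=\dom(r)$ and $h(r)\res\gamma_n=h(r\res\gamma_n)$. So, by $(*)$ again, $q'$ forces that $r\in\dot G\Leftrightarrow h(r)\in\dot G$.

Let $G$ be generic with $q'\in G$. Clause (a) holds because $p_n\in G$. For (b), we may assume $s\le q'$. Let $n$ be so large that all odd members of $\dom(s)\cap M$ are below $\gamma_n$, and let $r=r_k\in R_n$. Choose $t\in G_{\gamma_n}$ below $s\res\gamma_n$ forcing $r\in\dot R_n$. Form $s'$ from $s$ in three steps: replace $s\res\gamma_n$ by $t$; copy the odd coordinates of $r$ which are $\ge\gamma_n$; and add $(\delta,k)$ at coordinate $\gamma_n$. The last two steps concern odd coordinates in $M\setminus\dom(s)$, and no finite function in $M$ is defined at $\delta$. So $s'$ is a condition below $s$. It forces that $\dot p_{n+1}$ is obtained from $r$, and it supplies the coordinates which were removed. By $(*)$, $s'\Vdash r\in\dot G$.

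It remains to see that $q'$ is $(M,\p_\gamma)$-generic. Let $s\le q'$, let $\cD\in M$ be dense and open, and take a generic $G$ containing $s$. By (a), $R_n$ meets $\cD$. Since $M[G_{\gamma_n}]\cap V=M$, elementarity shows that $R_n$ meets $\cD\cap M$. By (b), $s$ is compatible with a member of $\cD\cap M$.
\end{proof}

Given any $p\in\p_\gamma\cap M$, we can remove its odd coordinates, apply the lemma with $\alpha=0$, and then add the removed coordinates to $q'$. The result extends $q'$ and forces $p\in\dot G$. Thus conditions as in the lemma can be found below any given condition.

\begin{corollary}\label{mixed}
Assume \textsf{CH}. Each $\p_\gamma$ with $\gamma<\omega_2$ is proper and forces \textsf{CH}, and each $\p_\gamma$ with $\gamma\le\omega_2$ is $\omega_2$-c.c. No real first appears at a stage of cofinality $\omega_1$, and every subset of $\omega_1$ appears before stage $\omega_2$.
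\end{corollary}

\begin{proof}
Let $0<\gamma<\omega_2$. Properness has just been shown. Given conditions $p_i$ and names $\dot x_i$ for reals, $i<\omega_2$, choose countable $M_i\prec H(\chi)$ containing $p_i$, $\dot x_i$, the iteration, and a fixed surjection from $\omega_1$ onto $\gamma$. By \textsf{CH} there are $i\ne j$ and an isomorphism $h:M_i\to M_j$ matching these objects. Then $(M_i,h)$ is appropriate for $\gamma$. An $(M_i,h)$-generic condition which forces $p_i\in\dot G$ also forces $p_j\in\dot G$ and $\dot x_i=\dot x_j$. This proves the chain condition and the preservation of \textsf{CH}.

The chain condition for $\p_{\omega_2}$ follows by applying the $\Delta$-system lemma to the domains, and it gives the last assertion. Finally, below an $M$-generic condition, a real with a name in $M$ is computed from $G\cap M$. So it appears by stage $\sup(M\cap\gamma)$.
\end{proof}

\section{Strong Measuring With Small Cardinal Characteristics}\label{ssmall}

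Both models in this section are built on the same plan. We start with \textsf{CH} and iterate for $\omega_2$ steps, with countable or mixed support. At stage $\alpha=\omega_1\cdot(\nu+1)$ we force with $\p(\cU_\nu)$, where $\cU_\nu$ is the family of bounded open subsets of $\omega_1$ in $V[G_{\omega_1\cdot\nu}]$. At cofinally many stages $\beta<\alpha$ we add a dominating real and an unsplit real over $V[G_\beta]$, by a proper poset of size $\omega_1$.

The family $\cU_\nu$ is diagonalizable in $V[G_\alpha]$. Indeed, an instance of (S) or (B) is coded by a real, so it lies together with $\cU_\nu$ in one of these models $V[G_\beta]$. The reals added at stage $\beta$ then do what the proof of Lemma \ref{diag} requires. So Proposition \ref{forcing} applies. By Section 1 or Corollary \ref{mixed}, cardinals are preserved, the intermediate models satisfy \textsf{CH}, and $\mathfrak c=\omega_2$ at the end. Any $\omega_1$ many bounded open sets of the final model belong to a single $\cU_\nu$. Therefore Strong Measuring holds there.

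\begin{thm}\label{cov}
If \textsf{ZFC} is consistent, then so is Strong Measuring together with $\cov(\mathcal M)=\cov(\mathcal N)=\omega_1$ and $\mathfrak c=\omega_2$. In particular, $\Meas_{\mathfrak p}$ is consistent.
\end{thm}

\begin{proof}
Use countable support, with Mathias forcing at all stages not of the form $\omega_1\cdot(\nu+1)$. The extension has the Laver property. So the $\omega_1$ many meager sets coded in $V$ cover the reals, and so do the null sets coded in $V$.
\end{proof}

We next make $\mathfrak g$, and with it $\mathfrak h$, equal to $\omega_1$. The consistency of $\mathfrak h<\mathfrak b=\mathfrak s$ is due to Shelah (\cite{sh207}). Our treatment of Laver forcing with a filter is in the style of \cite{BH}.

A \emph{test} is a sequence $\langle y_m:m<\omega\rangle$ of subsets of $\omega$, of bounded finite size, such that $y_m\cap m=\emptyset$. A finite family $\sigma\subseteq\mathcal P(\omega)$ \emph{passes} the test if infinitely many $y_m$ miss $\bigcup\sigma$. A family $\cS\subseteq\mathcal P(\omega)$ is \emph{thin} if each test has a countable set of \emph{exceptions} $\cS'\subseteq\cS$ such that every finite subset of $\cS\setminus\cS'$ passes it. When we consider a name for a test, we may assume that a fixed bound on the sizes is forced.

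For a non-principal ultrafilter $F$ on $\omega$, let $\mathbb L_F$ be the poset of trees $T\subseteq\omega^{<\omega}$ with a stem, such that $\{k:t^\frown k\in T\}\in F$ for each $t\in T$ extending the stem. Finitely many conditions with the same stem have a common extension, so $\mathbb L_F$ is c.c.c. The generic real is dominating, and its range is unsplit.

\begin{lemma}\label{thin}
Assume \textsf{CH}, and let $\cS$ be thin. Then there is $F$ such that $\mathbb L_F$ forces that $\cS$ is thin.
\end{lemma}

\begin{proof}
Below, $f$ and $g$ range over functions from $\omega$ to $[\omega]^{\le l}$, for some $l<\omega$. Let $Z(f,c)=\{k:f(k)\cap c=\emptyset\}$. Say that $f$ \emph{vanishes} along a filter if the filter contains $Z(f,m)$ for all $m<\omega$. We construct $F$ such that
\begin{enumerate}
\item[$(\dagger)$] if $f$ vanishes along $F$, then $Z(f,c)\in F$ for all but countably many $c\in\cS$.
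\end{enumerate}
It will be the union of a continuous chain of $\omega_1$ many proper filters, starting with the cofinite filter. Each filter in the chain is generated by countably many sets together with some sets $Z(g,c)$, where $c\in\cS$ and $g$ comes from a countable set of functions vanishing along that filter. This form is kept at countable limits, and when we add a set or its complement. By \textsf{CH}, it suffices to show how to handle one $f$, given such a filter $F_0$.

If $f$ does not vanish along $F_0$, add the complement of some $Z(f,m)$. Otherwise we claim that we can add $Z(f,c)$ for all but countably many $c$. If not, there are pairwise disjoint finite sets $\sigma_i\subseteq\cS$, $i<\omega_1$, such that
\[
Z_i\cap\bigcap_{(g,c)\in\rho_i}Z(g,c)\cap\bigcap_{c\in\sigma_i}Z(f,c)=\emptyset.
\]
Here $Z_i$ is a finite intersection of generators of the first kind, and $\rho_i$ indexes finitely many generators of the second kind. We may assume that all $Z_i$ equal $Z$, that the functions in the $\rho_i$ come from one finite set $\Phi$, and that the $\rho_i$ form a $\Delta$-system with root $\rho$. The set $Z\cap\bigcap_{(g,c)\in\rho}Z(g,c)$ is in $F_0$. So we can pick $k_m$ in it such that the sets $y_m=f(k_m)\cup\bigcup_{g\in\Phi}g(k_m)$ form a test. For some $i$, no exception for this test occurs in $\sigma_i$ or in $\rho_i\setminus\rho$. Then some $k_m$ lies in the displayed intersection, a contradiction. This completes the construction of $F$.

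Now let $\langle\dot y_m:m<\omega\rangle$ be an $\mathbb L_F$-name for a test, with bound $l$. For $s\in\omega^{<\omega}$, let $y(s,m)$ be the set of $i$ such that some condition with stem $s$ forces $i\in\dot y_m$. Then $\langle y(s,m):m<\omega\rangle$ is a test with bound $l$. Put $f_{s,m}(k)=y(s^\frown k,m)\setminus y(s,m)$. If $i\in y(s^\frown k,m)$ for $F$-many $k$, then the union of the witnessing trees shows that $i\in y(s,m)$. As $F$ is an ultrafilter, $f_{s,m}$ therefore vanishes along $F$. Let $\cS'$ be the countable set of all exceptions for these tests, together with those in $(\dagger)$ for these functions.

Let $\sigma\subseteq\cS\setminus\cS'$ be finite, and let $T$ be a condition with stem $s$. Choose $m$, as large as we like, such that $y(s,m)$ misses $\bigcup\sigma$. Prune $T$ by keeping, at each node $t\supseteq s$, only those $k$ for which $f_{t,m}(k)$ misses $\bigcup\sigma$. Then $y(t,m)$ misses $\bigcup\sigma$ for every remaining $t\supseteq s$. An extension of the pruned tree which decides $\dot y_m$ forces $\dot y_m\subseteq y(t,m)$, where $t$ is its stem. So $\sigma$ is forced to pass the test.
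\end{proof}

\begin{thm}\label{gsmall}
If \textsf{ZFC} is consistent, then so is Strong Measuring together with $\mathfrak g=\omega_1$ and $\mathfrak c=\omega_2$.
\end{thm}

\begin{proof}
Use a mixed iteration. An odd stage $\beta$ adds $\omega_1$ many Cohen subsets of $\omega$. By \textsf{CH} we can index them by all $(\Pi,i)$ such that $\Pi\in V[G_\beta]$ is an interval partition and $i<\omega_1$. Let $c_{\beta,\Pi,i}$ be the union of the intervals of $\Pi$ selected by the corresponding Cohen set. These sets are pairwise distinct. Let $\cS_\alpha$ be the family of those with $\beta<\alpha$. At each even stage $\alpha$ not of the form $\omega_1\cdot(\nu+1)$, force with the poset $\mathbb L_F$ which Lemma \ref{thin} gives for $\cS_\alpha$.

We must show, by induction on $\gamma\le\omega_2$, that $\cS_\gamma$ is thin in $V[G_\gamma]$. If $\sigma$ passes a test, then it still does so after we add finitely many sets $c_{\beta,\Pi,i}$ which are generic over a model containing $\sigma$ and the test. So a set of exceptions which works at one stage works at all later stages. This disposes of the stages at which no reals are added, and Lemma \ref{thin} covers the posets $\mathbb L_F$.

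A test $\langle\dot y_m\rangle$ added at an odd stage $\beta$ is added by countably many of the Cohen sets, hence by a countable poset. For each condition $u$ of that poset, choose in $V[G_\beta]$ a test $\langle y^u_m\rangle$ such that, for each $m$, some extension of $u$ forces $\dot y_m=y_m^u$. By density, the exceptions for all these tests together work for the new test and $\cS_\beta$. To handle $\cS_{\beta+1}$, also count as exceptions the sets defined from the countably many Cohen sets used.

Finally, let $\gamma$ have cofinality $\omega$, and let $\langle\dot y_m\rangle$ name a test. We may assume that $G_\gamma$ contains a condition as in Lemma \ref{extension}, for some $M$ containing this name. By (a) and elementarity, there is a test $\langle y_m^n:m<\omega\rangle\in V[G_{\gamma_n}]$ such that, for each $m$, some member of $R_n\cap M$ forces $\dot y_m=y_m^n$. Let $\cS'$ collect the exceptions for these tests, and let $\sigma\subseteq\cS_\gamma\setminus\cS'$ be finite. Fix $j$ and a $\p_{\gamma_j}$-name $\dot\sigma$ for $\sigma$. Suppose $s\in G_\gamma$ forces that $\dot y_m$ meets $\bigcup\dot\sigma$ for all $m>k$. Take $n\ge j$ as in (b), and $m>k$ such that $y_m^n$ misses $\bigcup\sigma$. By (b), some $s'\le s$ with $s'\res\gamma_n\in G_{\gamma_n}$ forces $\dot y_m=y_m^n$. Strengthening $s'\res\gamma_n$ within $G_{\gamma_n}$, we also force that $y_m^n$ misses $\bigcup\dot\sigma$. This contradiction completes the induction.

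In the final model, let $\mathcal G_i$ consist of the infinite sets which are almost included in some $c_{\beta,\Pi,i}$. Each $\mathcal G_i$ is groupwise dense. A set $x\in\bigcap_{i<\omega_1}\mathcal G_i$ would be almost included in uncountably many members of $\cS_{\omega_2}$. The test $y_m=\{\min(x\setminus m)\}$ shows that this is impossible. So $\mathfrak g=\omega_1$.
\end{proof}

\begin{corollary}
Assume that \textsf{ZFC} is consistent. Let $\mathfrak x$ be a cardinal from Cicho\'n's diagram, or one of $\mathfrak m,\mathfrak p,\mathfrak t,\mathfrak h,\mathfrak g,\mathfrak e,\mathfrak s,\mathfrak r,\mathfrak a,\mathfrak u,\mathfrak i$. Then \textsf{ZFC} refutes $\Meas_{\mathfrak x}$ if and only if it proves $\bs\le\mathfrak x$.
\end{corollary}

\begin{proof}
The cardinals $\mathfrak m,\mathfrak p,\mathfrak t,\mathfrak h,\mathfrak g$ equal $\omega_1$ in the model of Theorem \ref{gsmall}. The cardinals $\mathfrak e$, $\add(\mathcal N)$, $\add(\mathcal M)$, $\cov(\mathcal N)$, $\cov(\mathcal M)$ equal $\omega_1$ in that of Theorem \ref{cov}. Both models satisfy $\Meas_{\omega_1}$, and hence $\bs>\omega_1$. Each remaining cardinal is provably at least $\mathfrak b$ or provably at least $\mathfrak s$ (\cite{blass}).
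\end{proof}

\section{Measuring and Martin's Axiom}\label{sma}

We turn to the second question from \cite{AK}. Start with a model $V_0$ of \textsf{GCH}. For each countable limit $\delta$, fix in $V_0$ a partition of $\delta$ into consecutive non-empty intervals $I_n^\delta$, $n<\omega$, each with a largest element. These intervals are clopen. Let
\[
\tr_\delta(X)=\{n:X\cap I_n^\delta\ne\emptyset\}.
\]
A set and its closure have the same trace.

Add a $\subseteq^*$-increasing sequence $\langle A_\eta:\eta<\omega_1\rangle$ of subsets of $\omega$ by the usual finite support iteration. At stage $\eta$ the conditions are the $(s,F)$ with $s\in2^{<\omega}$ and $F\subseteq\eta$ finite, and an extension must take the value $1$ at each new $n\in\bigcup_{\zeta\in F}A_\zeta$. By induction and genericity, $x\setminus A_\eta$ and $x\cap A_\eta\setminus A_\zeta$ are infinite whenever $x\in V_0$ is infinite and $\zeta<\eta$. Let $V$ be the resulting c.c.c.\ extension. It satisfies \textsf{GCH}.

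Call $y\subseteq\omega$ \emph{large} if for every $\zeta<\omega_1$ there is $\eta<\omega_1$ such that $y\cap A_\eta\setminus A_\zeta$ is infinite. Any greater $\eta$ then works too, so for a given $\zeta$ one $\eta$ serves for countably many large sets. The sets which are not large form an ideal, and every large set is split by some $A_\eta$.

A countable $M\prec H(\chi)$ is \emph{good} if $\tr_{\delta_M}(X)$ is large for every uncountable $X\subseteq\omega_1$ in $M$. It is enough to check this for clubs. Every club of $V$ includes a club of $V_0$, and so has a large trace at club many $\delta$. Hence in $V$ every $M$ containing the intervals and the sequence $\langle A_\eta\rangle$ is good. For a similar reason, if $M$ is good and $G$ is generic for a c.c.c.\ poset in $M$, then $M[G]$ is good.

Given closed sets $c_\delta\subseteq\delta$, let $\q(\vec c)$ be the standard poset for measuring them (\cite{EMM}). A condition is $u=(x_u,C_u)$, where $C_u$ is a club and $x_u$ is a closed bounded subset of $\omega_1$ such that $x_u\cap\delta$ measures $c_\delta$ at each limit point $\delta$ of $x_u$. We let $v\le u$ if $x_v$ end-extends $x_u$, $C_v\subseteq C_u$ and $x_v\setminus x_u\subseteq C_u$.

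\begin{lemma}\label{good}
Work in $W[K]$, where $W$ is an extension of $V$ with the same $\omega_1$ and $K$ is $\Fn$-generic over $W$. Then $\q=\q(\vec c)$ has the isomorphism property. Moreover, if $(M,h)$ fixes $\vec c$ and $M$ is good, then every $u\in\q\cap M$ has an $(M,h)$-generic extension which forces that $M[\dot G]$ is good.
\end{lemma}

\begin{proof}
We prove the second assertion. The first follows by the same argument, reading ``infinite'' for ``large'' and ignoring the sets $A_\eta$. Write $\delta=\delta_M$, $I_n=I_n^\delta$ and $\tr=\tr_\delta$.

There are an open $z\subseteq\delta$ and a club $E_0\in M$ such that $z\cap E_0$ is homogeneous for $c_\delta$, and $\tr(z\cap E)$ is large for every club $E\in M$. Indeed, if $\tr(E\setminus c_\delta)$ is large for all clubs $E\in M$, take $z=\delta\setminus c_\delta$ and $E_0=\omega_1$. Otherwise fix $E_0\in M$ such that $y=\tr(E_0\setminus c_\delta)$ is not large, and take $z=\bigcup_{n\notin y}I_n$. Then $z\cap E_0\subseteq c_\delta$, and $\tr(z\cap E)=\tr(E)\setminus y$ is large.

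Let $R$ be the countable poset of all $v\le(x_u,C_u\cap E_0)$ in $M$ with $x_v\setminus x_u\subseteq z$. Let $v\in R$, let $\cD\in M$ be dense and open in $\q$, and let $\dot X\in M$ name an uncountable subset of $\omega_1$. We claim that the set of $n$ such that some extension of $v$ in $R\cap\cD$ forces $\dot X\cap I_n\ne\emptyset$ is large.

Working in $M$, choose for each $\varepsilon<\omega_1$ a condition $v_\varepsilon\le(x_v,C_v\setminus(\varepsilon+1))$ in $\cD$, and $\xi_\varepsilon>\varepsilon$, such that $v_\varepsilon\Vdash\xi_\varepsilon\in\dot X$. Let $E\in M$ be the club of limits $\beta$ such that $x_{v_\varepsilon}\cup\{\xi_\varepsilon\}\subseteq\beta$ for all $\varepsilon<\beta$. If $\beta\in z\cap E\cap I_n$, pick $\varepsilon<\beta$ with $(\varepsilon,\beta]\subseteq z\cap I_n$. Then $v_\varepsilon\in R$ and $\xi_\varepsilon\in I_n$. So the set in question includes $\tr(z\cap E)$, which proves the claim.

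In particular, each $\cD\cap R$ is dense in $R$. The claim concerns only countably many large sets. So for every $\zeta$ there is $\eta$ such that, for all $\dot X$ as above and all $k$, the set
\[
\{v\in R:v\Vdash\dot X\cap I_n\ne\emptyset\text{ for some }n>k\text{ in }A_\eta\setminus A_\zeta\}
\]
is dense in $R$. Identify $R$ with a poset on $\omega$. One real codes $R$, the sets $\cD\cap R$, and the relations $v\Vdash\dot X\cap I_n\ne\emptyset$. This real lies in $W[K\res\nu]$ for some $\nu<\omega_1$, and then so do all the dense sets just described. Since $W[K]$ contains a Cohen real over that model, it contains a filter $g\subseteq R$ which meets them all.

Let $x=\bigcup_{v\in g}x_v\cup\{\delta\}$ and $C=\bigcap_{v\in g}(C_v\cap h(C_v))$. A tail of $x\cap\delta$ lies in $z\cap E_0$, so $(x,C)$ is a condition. The clubs $C_v$ and $h(C_v)$ agree below $\delta$, and both contain $\delta$. Hence $(x,C)$ extends both $v$ and $h(v)$ for all $v\in g$. As in Proposition \ref{forcing}, it is $(M,h)$-generic. By the choice of $g$, it forces each $\tr(\dot X)$ to be large.
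\end{proof}

\begin{thm}\label{ma}
If \textsf{ZFC} is consistent, then so is Martin's Axiom together with $\mathfrak c=\omega_2$, Measuring, and the failure of Strong Measuring.
\end{thm}

\begin{proof}
Over $V$, form a mixed iteration whose iterands at even successor stages are c.c.c.\ posets on $\omega_1$ or posets $\q(\vec c)$. The other even stages are trivial. By Corollary \ref{mixed}, \textsf{GCH} and induction, each $\p_\gamma$ has a dense subset of size at most $\omega_2$ and forces $2^{\omega_1}=\omega_2$. So the usual bookkeeping treats every c.c.c.\ poset on $\omega_1$ of the final model, and every $\vec c$, cofinally often. The final model satisfies Martin's Axiom, $\mathfrak c=\omega_2$ and Measuring.

We claim that Lemma \ref{extension} holds with the following addition: if $q$ forces that $M[\dot G_\alpha]$ is good, then $q'$ can be chosen to force that $M[\dot G_\gamma]$ is good. We carry this requirement through the induction. Successor steps are covered by Lemma \ref{good} and the remark on c.c.c.\ posets.

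At a limit $\gamma$, each $q_n$ now forces that $M[\dot G_{\gamma_n}]$ is good. Let $G$ be generic with $q'\in G$, let $\delta=\delta_M$, let $\dot X\in M$ name an uncountable subset of $\omega_1$, and let $\zeta<\omega_1$. The set
\[
X_n=\{\xi:\text{some }r\in R_n\text{ forces }\xi\in\dot X\}
\]
belongs to $M[G_{\gamma_n}]$, and it includes $\dot X^G$ by (a). So $\tr_\delta(X_n)$ is large. Choose $\eta$ such that $\tr_\delta(X_n)\cap A_\eta\setminus A_\zeta$ is infinite for all $n$. Suppose that some $s\in G$ forces $\tr_\delta(\dot X)\cap A_\eta\setminus A_\zeta\subseteq k$. Take $n$ as in (b). Pick $i\ge k$ in $\tr_\delta(X_n)\cap A_\eta\setminus A_\zeta$, and $\xi\in X_n\cap I_i^\delta$. By elementarity, some $r\in R_n\cap M$ forces $\xi\in\dot X$. By (b), $r$ is compatible with $s$, a contradiction. So $\tr_\delta(\dot X^G)$ is large, and the claim is proved.

Now let $\mathcal C_\delta$ consist of the closed sets $\bigcup_{n\in A_\eta}I_n^\delta$, for $\eta<\omega_1$. Any club $D$ of the final model lies in some $V[G_\gamma]$ with $\gamma<\omega_2$. By the claim and density, $D$ belongs to a good model $M[G_\gamma]$. So $\tr_\delta(D)$ is large for some $\delta\in\lim(D)$, and is split by some $A_\eta$. Then $D\cap\delta$ does not measure the corresponding member of $\mathcal C_\delta$. Hence $\Meas_{\omega_1}$ fails.
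\end{proof}

\bigskip

Theorems \ref{mrp} and \ref{mrpfail} do not determine the weakest cardinal assumption which suffices under \textsf{MRP}. Since $\mathfrak e\le\cov(\mathcal M)$, and $\cov(\mathcal M)=\omega_1$ in the model of Theorem \ref{mrpfail}, we end with the following.

\begin{question}
Does \textsf{MRP} together with $\mathfrak b=\mathfrak s=\cov(\mathcal M)=\mathfrak c$ imply Strong Measuring?
\end{question}

\end{document}
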